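# A short proof of the measurement-induced entanglement transition in quantum spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann, Rahnama and Tournaire proved that measuring a symmetry charge on the sites $[-n,n]$ of a non-degenerate symmetry-protected topological state yields states that are not uniformly short-range entangled. We give a one-page proof using only textbook facts about operator algebras. It yields an explicit bound for each $n$ and each outcome: if an automorphism with locality profile $f$ prepares the measured state from a product state, then $f(n)\ge 1/4$. The same method gives a short proof of their companion theorem on quantum cellular automata.

## 1. Introduction

### Previous results

Measuring one sublattice of the cluster state produces a GHZ state [BR]. Marvian [Mar] showed, for matrix product states and Abelian symmetries, that measuring the charge of an interval in a non-trivial symmetry-protected topological (SPT) phase leaves the two flanking regions entangled. Tantivasadakarn, Thorngren, Vishwanath and Verresen [TTVV] identified the measurement of SPT states as a general source of long-range entanglement.

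Bachmann, Rahnama and Tournaire [BRT] proved a general theorem on the infinite chain. It allows compact symmetry groups and assumes neither matrix product structure nor translation invariance. Theirs is the only proof I know in this generality. It has three main stages:

1. On a symmetric short-range entangled (SRE) state, the half-chain symmetry is replaced by an almost local unitary $W$, with quantitative control of its tails. This is their Proposition 15, which imports two results from an earlier paper.
2. Every measured state is shown to be SRE. This requires approximating, interpolating and composing almost local unitaries and automorphisms (their Lemmas 21–24).
3. Stage 1 is applied to each measured state. The resulting unitaries $W_n$ are shown to be perfectly correlated, and their tails are compared with the decay of correlations (their Proposition 10 and Lemmas 25–26).

### What is new

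The proof below needs none of these three stages. The global symmetry is a product of three unitaries, acting to the left of the measured interval, on it, and to its right. The measurement fixes the value of the middle factor, so the outer two are perfectly correlated.

These two operators have infinite support, but **there is no need to localize them**. The light-cone bound on correlations does not depend on the size of the supports, so it passes to weak limits and applies to them directly.

The conclusion is also stronger than that of [BRT]. It is an explicit bound at each fixed $n$, the preparing automorphism need not be factorizable, and no decay rate is required.

The ingredients are known. The construction of the index from the split property is due to Matsui and Ogata [Mat, Og]. The vanishing of the one-point function is the selection rule of Pollmann and Turner [PT], also used in [BRT]. The light-cone bound is the argument of Bravyi, Hastings and Verstraete [BHV]. Looking at the two regions flanking the measurement follows [Mar]. Everything needed from these works is proved below.

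Besides the basic properties of the GNS representation (uniqueness, and irreducibility for pure states), the main proof uses two textbook facts [BrRo]:

- Every $*$-automorphism of $B(\mathcal K)$ is conjugation by a unitary on $\mathcal K$.
- *Kaplansky's density theorem.* If $\mathcal B$ is a unital $*$-algebra of bounded operators, its unit ball is weakly dense in the unit ball of $\mathcal B''$.

## 2. Setting and statement

We use the setting of [BRT].

**The chain.** Let $\mathcal A$ be the quasi-local algebra of a chain of finite-dimensional spins on $\mathbb Z$, and $\mathcal A_\Gamma$ the subalgebra of $\Gamma\subset\mathbb Z$. An observable is *local* if it has finite support. A *contraction* is an operator of norm at most $1$. A *product state* is a tensor product of single-site states. We write $\operatorname{Ad}u(A)=uAu^*$.

**Locality.** For a finite interval $I$, let $I_r$ be its $r$-neighbourhood and $\Pi_{I_r}$ the contractive conditional expectation onto $\mathcal A_{I_r}$. An automorphism $\gamma$ is *$f$-almost local* if
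$$\|\gamma(A)-\Pi_{I_r}\gamma(A)\|\le f(r)\|A\|$$
for all finite intervals $I$, all $A\in\mathcal A_I$ and all $r\ge0$. A family of automorphisms is *uniformly almost local* if this holds with a single $f$ that decays faster than every power.

**Short-range entanglement.** An automorphism $\alpha$ is *factorizable* if, for every cut $\mathbb Z=(-\infty,j)\cup[j,\infty)$,
$$\alpha=(\alpha_L\otimes\alpha_R)\circ\operatorname{Ad}u_j ,$$
where $\alpha_L,\alpha_R$ are automorphisms of the two half-chains and $u_j\in\mathcal A$ is a unitary almost localized at $j$, uniformly in $j$. A state is *SRE* if it equals $\omega_0\circ\alpha$, with $\omega_0$ a product state and $\alpha$ joined to the identity by a path of uniformly factorizable automorphisms.

We use only one immediate consequence. At every cut $j$, an SRE state has the form
$$\omega=(\omega_L\otimes\omega_R)\circ\operatorname{Ad}u_j \tag{1}$$
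for some states $\omega_L,\omega_R$ of the half-chains and some unitary $u_j\in\mathcal A$.

**Symmetry.** A compact group $\mathcal G$ acts on site $j$ by a unitary representation $k\mapsto U_k^{(j)}$. For finite $\Gamma$, put $U_k^\Gamma=\bigotimes_{j\in\Gamma}U_k^{(j)}$. For any $\Gamma$, let $\beta_k^\Gamma$ be the automorphism that acts as $\operatorname{Ad}U_k^{(j)}$ on the sites $j\in\Gamma$ and trivially elsewhere. Put $\beta_k=\beta_k^{\mathbb Z}$.

Let $\omega$ be a pure SRE state with $\omega\circ\beta_k=\omega$ for all $k\in\mathcal G$. We regard $\mathcal A$ as acting irreducibly on the GNS space $\mathcal H$ of $\omega$, with cyclic vector $\Omega$. By invariance, $S_kA\Omega=\beta_k(A)\Omega$ defines a unitary $S_k$ with
$$S_k\Omega=\Omega,\qquad S_kAS_k^*=\beta_k(A)\quad(A\in\mathcal A).$$

**The index.** Let $V_k^j$ be a unitary on $\mathcal H$ implementing $\beta_k^{[j,\infty)}$, that is, $\operatorname{Ad}V_k^j=\beta_k^{[j,\infty)}$ on $\mathcal A$. By irreducibility, two unitaries implementing the same automorphism differ by a phase. Hence, for commuting $k,l\in\mathcal G$,
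$$V_k^jV_l^j=\sigma(k,l)\,V_l^jV_k^j$$
for a phase $\sigma(k,l)$. This is the index $\sigma_\omega$ of [BRT]. The Lemma below shows that $V_k^j$ exists and that $\sigma$ does not depend on $j$.

**The measurement.** Let $G\subset\mathcal G$ be a closed Abelian subgroup with normalized Haar measure $dk$. An outcome of the on-site $G$-charge measurement on $[-n,n]$ is a list of characters $\chi_j$ of $G$. Its projection and post-measurement state are
$$P=\bigotimes_{|j|\le n}\int_G\chi_j(k)\,U_k^{(j)}\,dk,\qquad \omega_n(A)=\frac{\omega(PAP)}{\omega(P)} .$$
The $j$-th factor of $P$ projects onto a joint eigenspace of the $U_k^{(j)}$, $k\in G$. We allow any outcome with $\omega(P)>0$.

> **Theorem 1.** Let $\omega$ be a pure, $\mathcal G$-invariant SRE state, and let $g,h\in\mathcal G$ be commuting elements with $\sigma(g,h)\ne1$. Let $G$ be a closed Abelian subgroup that contains $g$ and is centralized by $h$.
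>
> Fix $n\ge0$ and any outcome. If $\omega_n=\varphi\circ\gamma$, where $\varphi$ is a product state and $\gamma$ is an $f$-almost local automorphism, then
> $$f(n)\ge \tfrac14 .$$
> In particular, there is no uniformly almost local family $(\alpha_n)$ such that $\omega_n=\omega_0\circ\alpha_n$ for a product state $\omega_0$ and all $n$.

The last sentence follows from the bound, because a common profile $f$ would tend to $0$. It contains the main theorem of [BRT] (their Theorem 12), in which the $\alpha_n$ are also assumed factorizable.

## 3. Proof

We first carry out the standard construction of the index. Put
$$\mathcal L_j=\mathcal A_{(-\infty,j)}'',\qquad \mathcal R_j=\mathcal A_{[j,\infty)}'' .$$

**Lemma.** *For every $j$ we have $\mathcal R_j'=\mathcal L_j$, and each $\beta_k^{[j,\infty)}$ is implemented by a unitary $V_k^j\in\mathcal R_j$. For commuting $k,l$, the phase $\sigma(k,l)$ is independent of $j$, and*
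$$S_l^*V_k^jS_l=\sigma(k,l)\,V_k^j. \tag{2}$$

*Proof.* By (1), the cyclic vector $u_j\Omega$ represents the state $\omega_L\otimes\omega_R$. This state is pure, so both its factors are pure. By uniqueness of the GNS representation, $\mathcal H=\mathcal H_L\otimes\mathcal H_R$, with each half-chain acting irreducibly on its own factor. Thus
$$\mathcal L_j=B(\mathcal H_L)\otimes1,\qquad \mathcal R_j=1\otimes B(\mathcal H_R),$$
and so $\mathcal R_j'=\mathcal L_j$.

The map $\operatorname{Ad}S_k$ sends $\mathcal A_{[j,\infty)}$ onto itself, so it restricts to an automorphism of $\mathcal R_j\cong B(\mathcal H_R)$. This restriction equals $\operatorname{Ad}V_k^j$ for a unitary $V_k^j\in\mathcal R_j$. Since $V_k^j$ commutes with the left half-chain, it implements $\beta_k^{[j,\infty)}$.

Since $\operatorname{Ad}S_l=\operatorname{Ad}V_l^j$ on $\mathcal R_j$, we have $S_l^*V_k^jS_l=(V_l^j)^*V_k^jV_l^j$, which gives (2). Finally, for $i<j$,
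$$V_k^i=(\text{phase})\cdot V_k^j\,U_k^{[i,j)}, \tag{3}$$
because both sides implement the same automorphism. As $S_l$ commutes with $U_k^{[i,j)}$, the phase in (2) is the same at $i$ and at $j$. $\square$

**Proof of Theorem 1.** The state $\omega_n$ is represented by $\Psi=P\Omega/\|P\Omega\|$. For bounded operators $A,B$ on $\mathcal H$, define the connected correlation
$$C(A,B)=\langle\Psi,AB\Psi\rangle-\langle\Psi,A\Psi\rangle\langle\Psi,B\Psi\rangle .$$

*Step 1: the two unmeasured half-chains have correlation $1$.*

Both $g$ and $h$ commute with $G$, so $\beta_g(P)=\beta_h(P)=P$. Since $g\in G$, the unitary $U=U_g^{[-n,n]}$ acts on the range of $P$ as a phase $\lambda$. Therefore
$$S_g\Psi=\Psi,\qquad S_h\Psi=\Psi,\qquad U\Psi=\lambda\Psi .$$

Put $R=V_g^{n+1}\in\mathcal R_{n+1}$, and define a unitary $L$ by
$$S_g=L\,R\,U .$$
The unitaries $S_g$ and $RU$ induce the same automorphism of $\mathcal A_{[-n,\infty)}$. Hence $L$ commutes with that algebra, and $L\in\mathcal L_{-n}$ by the Lemma.

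Applying $S_g=LRU$ to $\Psi$ gives $LR\Psi=\bar\lambda\Psi$. On the other hand, (2) gives
$$\langle\Psi,R\Psi\rangle=\langle S_h\Psi,RS_h\Psi\rangle=\sigma(g,h)\,\langle\Psi,R\Psi\rangle . \tag{4}$$
Since $\sigma(g,h)\neq1$, we get $\langle\Psi,R\Psi\rangle=0$. Thus $|C(L,R)|=1$.

*Step 2: locality allows correlation at most $4f(n)$.*

Let $A$ and $B$ be local contractions supported in $(-\infty,-n)$ and $(n,\infty)$ respectively. Apply almost locality with $r=n$. It shows that $\gamma(A)$ and $\gamma(B)$ lie within $f(n)$ of contractions $A'$ and $B'$ supported in $(-\infty,0)$ and $(0,\infty)$.

Since $\varphi$ is a product state, $\varphi(A'B')=\varphi(A')\varphi(B')$. Replacing $\gamma(A),\gamma(B)$ by $A',B'$ changes each of the two terms in
$$C(A,B)=\varphi\big(\gamma(A)\gamma(B)\big)-\varphi(\gamma(A))\,\varphi(\gamma(B))$$
by at most $2f(n)$. Hence $|C(A,B)|\le4f(n)$.

The function $C$ is weakly continuous in each variable separately. By Kaplansky's theorem, applied first to $A$ and then to $B$, the bound extends to all contractions $A\in\mathcal L_{-n}$ and $B\in\mathcal R_{n+1}$. Taking $A=L$ and $B=R$ gives $1\le4f(n)$. $\blacksquare$

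## 4. Two remarks

**What was used.** Short-range entanglement of $\omega$ entered only through the factorizations $\mathcal H=\mathcal H_L\otimes\mathcal H_R$. The proof therefore applies to every pure invariant state with this split property and $\sigma(g,h)\neq 1$.

Of the measurement, we used only that $P$ is a projection with $\beta_h(P)=P$ and $UP=\lambda P$; the latter implies $\beta_g(P)=P$ for $P\in\mathcal A_{[-n,n]}$. A single measurement of the total charge of $[-n,n]$ therefore suffices.

**The length $n$ is optimal up to an additive constant.** Put two qubits on each site, and let the right qubit of each site form a Bell pair with the left qubit of the next. Let $\mathcal G=G=\mathbb Z_2\times\mathbb Z_2$ act by the Pauli operators $U_g=Z\otimes Z$ and $U_h=X\otimes X$. Then $\sigma(g,h)=-1$.

The measurement is entanglement swapping. It leaves each site of $[-n,n]$ in a pure state and creates one Bell pair between sites $-n-1$ and $n+1$. A nearest-neighbour circuit of depth $n+O(1)$ prepares this state: create that pair at the origin, swap its halves outwards, and then prepare the remaining pairs. This circuit has $f(r)=0$ for $r\ge n+O(1)$.

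## 5. The companion theorem for cellular automata

This section is not needed for Theorem 1. It shows that the same argument also gives the second theorem of [BRT] (their Theorem 13).

A *quantum cellular automaton (QCA) of range $\rho$* is an automorphism $\alpha$ with $\alpha(\mathcal A_I)\subset\mathcal A_{I_\rho}$ for all finite intervals $I$. Fix any $N\ge\rho$; the choice in [BRT] is about $2\rho$. Partition $\mathbb Z$ into the blocks
$$J_m=(2N+1)m+[-N,N],\qquad m\in\mathbb Z .$$
Let $\tilde\omega_n$ be the state obtained by measuring the $G$-charge of each block $J_m$ with $|m|\le n$, for any outcome of non-zero probability. Its projection is
$$P=\bigotimes_{|m|\le n}\int_G\chi_m(k)\,U_k^{J_m}\,dk .$$

> **Theorem 2.** In the setting of Theorem 1, suppose that $\omega=\omega_0\circ\alpha$ with $\omega_0$ a product state and $\alpha$ a QCA of range $\rho$. Suppose also that $\sigma(g,k)=1$ for all $k\in G$. Then no weak-$*$ limit point $\nu$ of $(\tilde\omega_n)$ is SRE.

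*Proof.* Write $J_m=[a,b]$ and put $R_m=V_g^{b+1}$. We first replace $R_m$ by an observable on $J_m$.

Let $A$ and $B$ be local observables to the left and right of $J_m$. Since $|J_m|>2\rho$, the observables $\alpha(A)$ and $\alpha(B)$ have disjoint supports, so $\omega(AB)=\omega(A)\omega(B)$. The same holds with $\beta_g^{-1}(B)$ in place of $B$. By invariance of $\omega$,
$$\langle R_m\Omega,AB\,R_m\Omega\rangle=\omega\big(A\,\beta_g^{-1}(B)\big)=\omega(A)\omega(B)=\omega(AB).$$
Thus $R_m\Omega$ and $\Omega$ define the same state outside $J_m$.

Since $\mathcal A_{J_m}$ is a full matrix algebra, we can write $\mathcal H=\mathbb C^D\otimes\mathcal K$, with $\mathcal A_{J_m}$ acting on the first factor and the rest of the chain acting irreducibly on $\mathcal K$. The two vectors have the same reduced density matrix on $\mathcal K$. By the Schmidt decomposition, $R_m\Omega=v\Omega$ for a unitary $v\in\mathcal A_{J_m}$.

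For $k\in G$, equation (2) and the hypothesis show that $S_k$ commutes with $R_m$. Hence $\beta_k(v)\Omega=S_kR_m\Omega=R_m\Omega$. The contraction
$$w_m=\int_G\beta_k(v)\,dk\in\mathcal A_{J_m}$$
therefore satisfies $w_m\Omega=R_m\Omega$. It depends neither on $n$ nor on the outcome.

Both $w_m$ and $R_m$ commute with every $U_k^{J_l}$, for $k\in G$ and $l\in\mathbb Z$, and so both commute with $P$. The vector $\Psi=P\Omega/\|P\Omega\|$ thus satisfies
$$w_m\Psi=R_m\Psi .$$

As before $S_h\Psi=\Psi$, so the computation (4) gives $\tilde\omega_n(w_m)=0$ for all $m$. For $1\le m\le n$, equation (3) shows that $R_{-m}\Psi$ and $R_m\Psi$ differ by a phase, because every block between the two cuts has been measured. Hence $|\tilde\omega_n(w_{-m}^*w_m)|=1$. Passing to the limit,
$$\big|\nu(w_{-m}^*w_m)-\nu(w_{-m}^*)\,\nu(w_m)\big|=1\qquad\text{for all }m\ge1. \tag{5}$$

Suppose $\nu$ were SRE. By (1) at the cut $0$, we would have $\nu=(\nu_L\otimes\nu_R)\circ\operatorname{Ad}u$ for a unitary $u\in\mathcal A$. Since $u$ is a norm limit of local observables, $\operatorname{Ad}u$ changes each of $w_{-m}^*$, $w_m$ and $w_{-m}^*w_m$ by $o(1)$ in norm as $m\to\infty$. The state $\nu_L\otimes\nu_R$ has no correlations across the cut, so the left side of (5) would tend to $0$. This is a contradiction. $\blacksquare$
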